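\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathbf{e}_x}
\newcommand{\er}{\mathbf{e}_r}
\newcommand{\et}{\mathbf{e}_\theta}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\ds}{\partial^\sharp}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\tW}{\widetilde{W}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Asymptotic stability of solitary waves for the axisymmetric Euler equations with swirl in a pipe}
\author{Claude}
\date{Autonomous unpublished manuscript}

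\begin{document}
\maketitle

\begin{abstract}
Benjamin and Leibovich showed by long-wave expansions that a swirling flow in a pipe carries solitary waves, whose speeds slightly exceed the critical speed of the flow. We prove that these waves are orbitally stable in $L^2$ under axisymmetric perturbations for the three-dimensional Euler equations, and that a global solution converges, near the wave and ahead of it, to a solitary wave of close speed. The result is conditional on one pointwise bound: the velocity must stay within a fixed distance of the columnar flow. This distance does not depend on the amplitude of the wave, and no bound on derivatives is needed. Spectral stability follows unconditionally. The proof combines a monotonicity formula in the spirit of Y.~Martel and F.~Merle with the linear theory of R.~Pego and M.~Weinstein for the Korteweg--de Vries soliton.
\end{abstract}

\section{Introduction}

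We study the incompressible Euler equations
\begin{equation}\label{E}\tag{$E$}
\partial_t u+u\cdot\nabla u+\nabla p=0,\quad \dv u=0\quad\text{in }\mathcal O=\R\times\Sigma,\qquad u\cdot\er=0\quad\text{on }\partial\mathcal O,
\end{equation}
where $\Sigma$ is the unit disc and $(x,r,\theta)$ are cylindrical coordinates. All vector fields are axisymmetric, and we write $u=u_1\ex+u_2\er+u_3\et$. As $|x|\to+\infty$, the velocity approaches a columnar flow
\[
\overline U=r\,\Omega(r^2)\,\et,\qquad \Omega\in C^\infty([0,1]).
\]
A uniform axial stream can be added by a Galilean change of frame. The waves carried by such flows are the basis of Benjamin's theory of vortex breakdown~\cite{Ben62,Ben67}, and solitary waves in a rotating tube were observed by Pritchard~\cite{Pri}.

With $s=r^2$, the circulation of $\overline U$ is $K_0(s)=s\Omega(s)$. We set $Z=K_0'$ and we assume Rayleigh's criterion in the form
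\begin{equation}\label{H1}\tag{H1}
Z>0\quad\text{on }[0,1].
\end{equation}
Then $\Omega$ and the Rayleigh discriminant $\Ra=4\Omega Z$ are positive. Unless an argument is displayed, these functions are evaluated at $s=r^2$. The perturbation $w=u-\overline U$ solves
\begin{equation}\label{Ew}
\partial_t w+w\cdot\nabla w+\nabla\pi=\mathcal Cw,\qquad \mathcal Cw:=2\Omega w_3\,\er-2Zw_2\,\et .
\end{equation}

The circulation $ru_3$ is transported by the flow, so a function of it may be subtracted from the kinetic energy (see~\cite{SzHo}). We choose $\Phi\in C^\infty(\R)$ such that $\Phi'(K_0(s))=\Omega(s)$ on $[0,1]$, and we define
\[
\en(w):=\tfrac12|w|^2-\Theta(r^2,rw_3),\qquad \Theta(s,k):=\Phi(K_0(s)+k)-\Phi(K_0(s))-\Omega(s)k .
\]
The energy $E(w)=\int_{\mathcal O}\en(w)$ is conserved. Since $Z\,\Phi''(K_0)=\Omega'$ and $s\Omega'=Z-\Omega$, we have for $|w|\leq1$
\begin{equation}\label{equad}
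\en(w)=\tfrac12|w|_*^2+O(|w|^3),\qquad |w|_*^2:=w_1^2+w_2^2+\frac{\Omega}{Z}w_3^2 .
\end{equation}

Let $\ds f=r^{-1}\partial_r(rf)$ and $\mathcal A=-\partial_r\ds$. The linearization of~\eqref{Ew} has a wave of wave number $k$ and speed $c$ when $(\mathcal A+k^2)f=c^{-2}\Ra f$ has a non-zero regular solution with $f(1)=0$. The largest such speed is the \emph{critical speed} $c_0$. It corresponds to $k=0$ and to the principal eigenfunction
\[
\mathcal A\varphi=c_0^{-2}\Ra\varphi,\qquad \varphi(1)=0,\qquad\varphi>0\text{ on }(0,1),\qquad\int_\Sigma(\ds\varphi)^2=1 .
\]
The eigenvalue is simple, and $\varphi/r$ is a smooth function of $r^2$. We also assume that
\begin{equation}\label{H2}\tag{H2}
\gamma:=-\frac{2}{c_0^3}\int_\Sigma r\,\Ra'(r^2)\,\varphi^3\neq0 .
\end{equation}
Both hypotheses hold for the Lamb--Oseen profiles $K_0(s)=1-e^{-\alpha s}$, $\alpha>0$, for which $\Ra'<0$. We shall use the notation
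\[
d=\int_\Sigma\varphi^2,\qquad\lambda=\frac d\gamma,\qquad\beta=\frac{c_0d}2,\qquad \bfm=m_1\ex+m_3\et:=\ds\varphi\,\ex-\frac{2Z\varphi}{c_0}\,\et .
\]

The energy space $\mathcal H$ consists of the axisymmetric, divergence-free fields in $L^2(\mathcal O)$ that are tangent to the wall. By a \emph{solution} on $[0,T)$ we mean a solution of~\eqref{E} such that
\[
u-\overline U\in C^0([0,T),\mathcal H\cap H^3)\cap C^1([0,T),H^2).
\]
Local existence in this class follows from the classical energy method (see~\cite{Tem}).

Our interest lies in solutions of the form $\overline U+W(x-ct,r)$. Let $Q(X)=\frac32\sech^2(X/2)$, so that $Q''-Q+Q^2=0$. The following statement is the rigorous form of the expansions in~\cite{Ben67,Lei}. Its proof is standard. We give it in Appendix~\ref{app:waves} because we need precise bounds.

\begin{thm}\label{thm:exist}
Assume~\eqref{H1}--\eqref{H2}. For $\eps>0$ small, there exists a smooth, exponentially decaying field $W_\eps\in\mathcal H$ such that $U_\eps:=\overline U+W_\eps$ travels at the speed
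\[
c_\eps=c_0(1-d\eps^2)^{-1/2}=c_0+\beta\eps^2+O(\eps^4),
\]
and $W_\eps=\lambda\eps^2Q(\eps x)\,\bfm+O(\eps^3e^{-\eps|x|/2})$. The map $\eps\mapsto W_\eps$ is of class $C^1$ with values in $\mathcal H$, and the bounds~\eqref{prof1}--\eqref{prof2} below hold.
\end{thm}

Two waves with different speeds drift apart, so stability can only hold up to translations. Note also that $\|W_\eps\|_{L^2}$ is of order $\eps^{3/2}$ and $\|W_\eps\|_{L^\infty}$ is of order $\eps^2$. Our main result is the following.

\begin{thm}\label{thm:main}
Assume~\eqref{H1}--\eqref{H2}. There exist $\delta_0,C_0>0$, depending only on $\Omega$, with the following property. Let $0<\eps\leq\delta_0$, and let $u$ be a solution on $[0,T)$, $T\leq+\infty$, such that
\[
\eta:=\eps^{-3/2}\|u(0)-U_\eps\|_{L^2}\leq\delta_0
\]
and
\begin{equation}\label{cond}
\sup_{0\leq t<T}\|u(t)-\overline U\|_{L^\infty}\leq\delta_0 .
\end{equation}
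Then there exists $a\in C^1([0,T))$ such that, for any $t\in[0,T)$,
\begin{equation}\label{orbital}
\|u(t)-U_\eps(\cdot-a(t))\|_{L^2}\leq C_0\|u(0)-U_\eps\|_{L^2},\qquad \eps|a(0)|+\eps^{-1}|a'(t)-c_\eps|\leq C_0\eta .
\end{equation}
If $T=+\infty$, there also exists $\eps_+$ with $|\eps_+-\eps|\leq C_0\eta\eps$ such that
\begin{equation}\label{asympt}
\|u(t)-U_{\eps_+}(\cdot-a(t))\|_{L^2(\{x\geq\frac12(c_0+c_\eps)t\})}\underset{t\to+\infty}{\longrightarrow}0,\qquad a'(t)\underset{t\to+\infty}{\longrightarrow}c_{\eps_+}.
\end{equation}
\end{thm}

The perturbation is not assumed to be localized, its $L^2$ norm may be a fixed fraction of that of the wave, and pointwise it may be much larger than the wave. We record two consequences. The first has the usual form of conditional stability for water waves~\cite{Mie}, with an arbitrarily weak H\"older bound. The second is unconditional.

\begin{cor}\label{cor:holder}
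Let $0<\eps\leq\delta_0$, $\alpha\in(0,1)$ and $M>0$. There exists $\eta_0>0$ such that the conclusions of Theorem~\ref{thm:main} hold for any solution with $\eta\leq\eta_0$ and $\sup_{t<T}\|u(t)-\overline U\|_{C^{0,\alpha}}\leq M$.
\end{cor}

\begin{cor}\label{cor:linear}
Let $0<\eps\leq\delta_0$. In the frame of the wave, the solutions in $\mathcal H$ of the linearization of~\eqref{E} at $U_\eps$ satisfy, for any $t\in\R$,
\[
\inf_{\xi\in\R}\|w(t)-\xi\,\partial_xW_\eps\|_{L^2}\leq C_0\|w(0)\|_{L^2},\qquad\|w(t)\|_{L^2}\leq C_\eps(1+|t|)\|w(0)\|_{L^2}.
\]
In particular, the spectrum of the linearized operator in $\mathcal H$ lies on the imaginary axis.
\end{cor}

Leibovich~\cite{Lei} formally derived the Korteweg--de Vries (KdV) equation for these waves, which suggests that they are stable. Waves of large amplitude were computed in~\cite{LeKr}, and their three-dimensional instabilities were studied numerically in~\cite{KrLe}. The stability theorems that we know of concern columnar flows~\cite{SzHo,GaSm}. We know of none, even spectral, for the solitary waves of~\eqref{E}. The closest result is due to Pego and Sun~\cite{PeSu}, who proved the linear asymptotic stability of small gravity water waves in exponentially weighted spaces.

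We do not have a characterization of $U_\eps$ as a constrained minimizer. Therefore orbital stability is not available beforehand, as it is in~\cite{MaMe1,MaMe2}, and it has to be derived from the local decay of the perturbation. The same difficulty was overcome for lattices by Friesecke and Pego~\cite{FrPe4} and Mizumachi~\cite{Miz}, and for the Benney--Luke model in~\cite{MPQ}. We borrow from these works the use of the KdV limit, and from~\cite{MaMe1,MaMe2,Miz} the monotonicity of a localized conserved quantity. The energy-space arguments in~\cite{Miz,MPQ} rely on a global theory for small data, which is missing for~\eqref{E}. Our argument only involves the given solution, and it never estimates the derivatives of the velocity.

\begin{rem}
Theorem~\ref{thm:main} is conditional. We prove neither that~\eqref{cond} propagates nor that the solutions are global, and smooth axisymmetric flows in a cylinder may blow up~\cite{ChHo}. The theorem says that, while the solution exists, the wave can only be destroyed if the velocity perturbation somewhere reaches a size of order one. Assumption~\eqref{cond} is used to control the energy by the $L^2$ norm and to bound the cubic part of the energy flux. Non-axisymmetric perturbations are not covered.
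\end{rem}

\subsection{The long-wave framework}

From now on, $C$ and $\kappa$ denote positive constants that depend only on $\Omega$. For a field $v$, we denote by $|v|_\Sigma$ the function $x\mapsto\|v(x,\cdot)\|_{L^2(\Sigma)}$. If $v\in\mathcal H$, its flux through a section is constant, hence zero. Thus $\psi[v]=r^{-1}\int_0^rv_1\,r'dr'$ vanishes on the wall, and $v_1=\ds\psi[v]$, $v_2=-\partial_x\psi[v]$. We split $v$ along the critical mode by setting
\[
A[v]=\int_\Sigma v_1m_1,\qquad v^\perp=v-A[v]\,\bfm .
\]
Observe that $v_2=v_2^\perp$. An integration by parts and the Poincar\'e inequality give
\begin{equation}\label{Afacts}
\partial_xA[v]=-\int_\Sigma v_2\,\mathcal A\varphi,\qquad\big|\psi[v]-A[v]\varphi\big|_\Sigma\leq C|v^\perp|_\Sigma .
\end{equation}
A second amplitude will satisfy a better equation. With $n=-2\Omega\varphi/c_0$, it is defined by
\begin{equation}\label{defB}
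B[v]=\frac12\int_\Sigma(v_1m_1+v_3n)+\frac12\partial_x\int_\Sigma v_2\varphi .
\end{equation}
Since $\int_\Sigma m_1^2=\int_\Sigma m_3n=1$, we have $B[v]=A[v]+B[v^\perp]$.

We fix $\eps$ and we introduce the variables
\[
X=\eps x,\qquad\tau=\beta\eps^3t,\qquad\tW_\rho(X,r)=\lambda^{-1}\eps^{-2}W_{\eps\rho}(x,r).
\]
Norms of rescaled fields are taken with respect to $X$. Let $\Lambda Q=2Q+XQ'$. For $|\rho-1|\leq\frac14$, the bounds announced in Theorem~\ref{thm:exist} are
\begin{multline}\label{prof1}
|\tW_\rho-Q\bfm|+|\eps^{-1}(\tW_\rho)_2+Q'\varphi|+|\partial_X\tW_\rho-Q'\bfm|+|\partial_\rho\tW_\rho-\Lambda Q\,\bfm|\\
\leq C(\eps+|\rho-1|)e^{-|X|/4},
\end{multline}
and, for $W=W_{\eps\rho}$,
\begin{equation}\label{prof2}
|W|+|\partial_rW|+\frac{|W_3|}r+\frac1\eps\Big(|\partial_xW|+|\partial_rW_2|+\frac{|W_2|}r\Big)\leq C\eps^2e^{-|X|/4}.
\end{equation}

\subsection{Modulation near a solitary wave}

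We decompose $w=u-\overline U$ as
\begin{equation}\label{decomp}
w(t,\cdot+a(t))=W_{\eps\rho(t)}+v(t),\qquad v(t,x,r)=\lambda\eps^2V(\tau,X,r).
\end{equation}
We write $A=A[V]$ and $B=B[V]$, with $\partial_x=\eps\partial_X$ in~\eqref{defB}, and we impose
\begin{equation}\label{ortho}
\int_\R BQ\,dX=\int_\R BQ'\,dX=0 .
\end{equation}

\begin{lem}\label{lem:mod}
If $\eps$ and $\eta':=\eps^{-3/2}\|w(\cdot+a_0)-W_\eps\|_{L^2}$ are smaller than a constant depending only on $\Omega$, there exists a locally unique pair $(a,\rho)$, of class $C^1$ with respect to $w\in\mathcal H$, such that~\eqref{ortho} holds and $\eps|a-a_0|+|\rho-1|+\|V\|_{L^2}\leq C\eta'$.
\end{lem}

\begin{proof}
We view the two integrals in~\eqref{ortho} as functions of $y=\eps(a-a_0)$ and $\rho$, letting the translation act on $Q$. They are $O(\eta')$ at $(0,1)$. By~\eqref{prof1}, their Jacobian matrix is
\[
\begin{pmatrix}0&-\int Q\Lambda Q\\ \int (Q')^2&0\end{pmatrix}+O(\eps+\eta'+|y|+|\rho-1|),
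\]
and $\int Q\Lambda Q=\frac32\int Q^2$. The implicit function theorem applies uniformly in $\eps$.
\end{proof}

Let $\mu=(\mu_1,\mu_2)$, with $\mu_1=(a'-c_{\eps\rho})/(\beta\eps^2)$ and $\mu_2=d\rho/d\tau$. Writing $W=W_{\eps\rho}$, we deduce from~\eqref{Ew} that
\begin{equation}\label{eqv}
\partial_tv-a'\partial_xv+\dv\mathsf T+\nabla\pi=\mathcal Cv+F,
\end{equation}
for a new pressure with $\nabla\pi\in L^2$, where
\[
\mathsf T=v\otimes v+W\otimes v+v\otimes W,\qquad F=\lambda\beta\eps^5\big(\mu_1\partial_X\tW_\rho-\mu_2\partial_\rho\tW_\rho\big)\in\mathcal H .
\]

We measure $V$ through the quantities
\[
\cS^2=|V|_\Sigma^2+\eps^{-2}|V^\perp|_\Sigma^2,\qquad D_R=\int_\R\sech^2\big(\nu(X-R)\big)\cS^2\,dX,\qquad\ell^2=\int_\R e^{-|X|/8}|V|^2_\Sigma\,dX .
\]
Here $R\in\R$, and $\nu\in(0,\frac1{32}]$ is a constant fixed in~\eqref{nu}. We have $\ell^2\leq D_0$ and $D_R\leq e^{2\nu|R|}D_0$. Moreover, by~\eqref{Afacts},
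\begin{equation}\label{AH1}
|A|+|\partial_XA|\leq C\cS .
\end{equation}
Thus the radial velocity controls one derivative of the amplitude. This is the only compactness in the proof.

\subsection{Sketch of the proof}

The three propositions below hold on any interval $[0,\tau_*]$ on which~\eqref{decomp}--\eqref{ortho} are valid and
\begin{equation}\label{boot}
\eps+|\rho-1|+\|V\|_{L^2}+\|w\|_{L^\infty}\leq\delta,
\end{equation}
provided that $\delta$ is small enough depending only on $\Omega$. The constants do not depend on $\eps$, $\delta$ or $\tau_*$.

\subsubsection{Reduction to the linearized KdV equation}

Let $\cL=\partial_X(-\partial_X^2+1-2Q)$.

\begin{prop}\label{prop:kdv}
We have $|\mu|\leq C\sqrt{D_0}$ and
\begin{equation}\label{eqB}
\partial_\tau B=\cL B+\mu_1Q'-\mu_2\Lambda Q+\sum_{j=0}^4\partial_X^jE_j,
\end{equation}
where $\|E_j\|_{L^1(k,k+1)}\leq C\delta\sqrt{D_k+D_0}$ for any $k\in\mathbb Z$.
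\end{prop}

\subsubsection{Monotonicity of the localized energy}

The solitary wave is faster than all linear waves, so the energy of $v$ should only travel to the left in its frame. Set
\[
\chi_R(X)=\tfrac12\big(1+\tanh(\nu(X-R))\big),\qquad J_R=\frac1{\lambda^2\eps^3}\int_{\mathcal O}\chi_R(\eps x)\,\en(v),\qquad J=\frac{E(v)}{\lambda^2\eps^3}.
\]
By~\eqref{equad} and~\eqref{boot}, $J_R$ is comparable to $\int\chi_R|V|_\Sigma^2dX$, and $J$ is comparable to $\|V\|_{L^2}^2$.

\begin{prop}\label{prop:mono}
For any $C^1$ function $R(\tau)$ with $|R'|\leq\frac23$, we have
\begin{equation}\label{mono}
\frac d{d\tau}J_{R(\tau)}+\kappa D_{R(\tau)}\leq C\min\big(1,e^{-2\nu R(\tau)}\big)\,\ell\sqrt{D_0}+C\delta D_0 .
\end{equation}
Moreover, $|dJ/d\tau|\leq CD_0$.
\end{prop}

\subsubsection{Local decay of the perturbation}

By~\eqref{mono}, the solitary wave sends very little energy far ahead of itself. This allows us to truncate~\eqref{eqB} and to solve it in an exponentially weighted space, although $V$ does not belong to such a space.

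\begin{prop}\label{prop:decay}
We have $\int_0^{\tau_*}D_0\,d\tau\leq C\|V(0)\|_{L^2}^2$.
\end{prop}

\subsubsection{Proof of the stability in the original variables}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We fix $\delta$ so that Lemma~\ref{lem:mod} and the three propositions apply, and we take $\delta_0$ much smaller than $\delta$. By Lemma~\ref{lem:mod},
\[
\eps|a(0)|+|\rho(0)-1|+\|V(0)\|_{L^2}\leq C\eta,
\]
and the decomposition extends as long as~\eqref{boot} holds.

\underline{Step 1.} Orbital stability. Propositions~\ref{prop:mono} and~\ref{prop:decay} give
\begin{equation}\label{apriori}
\|V(\tau)\|_{L^2}^2+\int_0^\tau D_0\leq C\eta^2 .
\end{equation}
Let $\mathcal E(\rho)=\lambda^{-2}\eps^{-3}E(W_{\eps\rho})$. By~\eqref{equad} and~\eqref{prof1}, $\mathcal E'(\rho)=3\int Q^2+O(\delta)\geq\kappa$. Since $|\en(W+v)-\en(W)-\en(v)|\leq C|W||v|$, the conservation of energy yields
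\begin{equation}\label{energy}
\mathcal E(\rho(\tau))+J(\tau)+O(\ell(\tau))=\lambda^{-2}\eps^{-3}E(w(0)).
\end{equation}
Comparing the times $\tau$ and $0$, we obtain $|\rho(\tau)-1|\leq C\eta$. In view of~\eqref{cond}, the left-hand side of~\eqref{boot} is at most $C\delta_0\leq\delta/2$. By continuity, all these bounds hold on $[0,T)$. They imply the first inequality in~\eqref{orbital}, because $\|W_{\eps\rho}-W_\eps\|_{L^2}\leq C\eps^{3/2}|\rho-1|$. The second one follows from $|\mu_1|\leq C\sqrt{D_0}\leq C\eps^{-1}\|V\|_{L^2}$.

\underline{Step 2.} Asymptotic stability. Assume that $T=+\infty$. For $\tau_0<\tau_1$, we integrate~\eqref{mono} on $[\tau_0,\tau_1]$ with $R(\tau)=-\frac35\tau_1+\frac23(\tau_1-\tau)$. This gives
\[
J_{-\frac35\tau_1}(\tau_1)\leq J_{\frac1{15}\tau_1-\frac23\tau_0}(\tau_0)+C\int_{\tau_0}^{+\infty}D_0 .
\]
We let $\tau_1\to+\infty$, then $\tau_0\to+\infty$, and we use~\eqref{apriori} to get
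\begin{equation}\label{right}
\int_{X\geq-\frac35\tau}|V(\tau)|_\Sigma^2\,dX\underset{\tau\to+\infty}{\longrightarrow}0 .
\end{equation}
As $V$ is bounded in $L^2$ and $\eps$ is fixed, $\ell$, $D_0$ and $\mu$ tend to $0$. The function $J$ has a limit, since its derivative is integrable. By~\eqref{energy}, $\rho$ has a limit $\rho_+$, and we set $\eps_+=\eps\rho_+$. Then $a'\to c_{\eps_+}$. The region in~\eqref{right} is $x\geq a(t)-\frac35\beta\eps^2t$, and its boundary has the asymptotic speed $c_0+(\frac25+O(\delta))\beta\eps^2<\frac12(c_0+c_\eps)$. This proves~\eqref{asympt}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:holder}]
We may assume that $\|W_\eps\|_{L^\infty}\leq C\delta_0^2\leq\delta_0/4$. A field that is bounded in $C^{0,\alpha}$ and small in $L^2$ is small in $L^\infty$. For $\eta_0$ small, we thus have $\|u(t)-\overline U\|_{L^\infty}\leq\delta_0/2$ at $t=0$ and whenever~\eqref{orbital} holds. Assumption~\eqref{cond} follows by continuity.
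\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
By density, we may take $w(0)\in\mathcal H\cap H^3$. Fix $t>0$, and let $u^h$ be the solution with datum $U_\eps+hw(0)$. By the local theory, for $h>0$ small, $u^h$ exists on $[0,t+1)$ and satisfies~\eqref{cond}. The $L^2$ energy estimate gives
\[
u^h(t,\cdot+c_\eps t)=U_\eps+hw(t)+o(h)\quad\text{in }L^2 .
\]
By~\eqref{orbital}, $\xi^h:=(c_\eps t-a^h(t))/h$ is bounded by $C_\eps(1+t)\|w(0)\|_{L^2}$, and
\[
\|w(t)-\xi^h\partial_xW_\eps\|_{L^2}\leq C_0\|w(0)\|_{L^2}+o(1).
\]
Both bounds follow for $t>0$. Negative times are reached by the symmetry $(t,x,u_2)\mapsto(-t,-x,-u_2)$, which preserves the wave. Finally, the generator of a group with polynomial growth has purely imaginary spectrum.
\end{proof}

\section{The amplitude equation}

\begin{proof}[Proof of Proposition~\ref{prop:kdv}]
\underline{Step 1.} An exact identity. For $G\in C_c^\infty(\R)$, the field
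\[
g=Gm_1\ex-G'\varphi\,\er+Gn\,\et
\]
is smooth and belongs to $\mathcal H$, and $\int B[v]G\,dx=\frac12\int v\cdot g$. Let $P[v]=\int_\Sigma\psi[v]\varphi$, so that $\int_\Sigma v_2\varphi=-\partial_xP[v]$. Using $\Ra\varphi=c_0^2\mathcal A\varphi$ and~\eqref{Afacts}, we compute
\[
\frac12\int\mathcal Cv\cdot g=\frac{c_0}2\int\big(G'v_3n+Gv_2\mathcal A\varphi\big)=c_0\int_\R G'\Big(B[v]+\frac12\partial_x^2P[v]\Big)dx .
\]
Testing~\eqref{eqv} against $g/2$ removes the pressure and gives
\begin{equation}\label{exactB}
\partial_tB[v]-(a'-c_0)\partial_xB[v]+\frac{c_0}2\partial_x^3P[v]=N_0-\partial_xN_1-\partial_x^2N_2+B[F].
\end{equation}
The terms $N_j=N_j[\mathsf T]$ come from $\frac12\int\mathsf T:\nabla g$. In the cylindrical frame they are
\begin{gather*}
N_0=\frac12\int_\Sigma\big(k_1\mathsf T_{12}+k_3\mathsf T_{32}\big),\qquad N_2=\frac12\int_\Sigma\varphi\,\mathsf T_{12},\\
N_1=\frac12\int_\Sigma\Big(m_1\mathsf T_{11}-\varphi'\,\mathsf T_{22}-\frac\varphi r\mathsf T_{33}+n\,\mathsf T_{13}\Big),
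\end{gather*}
with $k_1=\partial_rm_1$ and $k_3=\partial_rn-n/r$. All the coefficients are bounded. The important point is that each term of $N_0$ contains a radial component. In the rescaled variables, \eqref{exactB} reads
\begin{multline}\label{scaledB}
\partial_\tau B-\big(1+O(\delta)+\mu_1\big)\partial_XB+\frac1d\partial_X^3P[V]\\
=\frac\lambda\beta\Big(\frac1\eps N_0-\partial_XN_1-\eps\partial_X^2N_2\Big)[\widetilde{\mathsf T}]+\mu_1B[\partial_X\tW_\rho]-\mu_2B[\partial_\rho\tW_\rho],
\end{multline}
where $\widetilde{\mathsf T}=V\otimes V+\tW_\rho\otimes V+V\otimes\tW_\rho$, and $O(\delta)$ does not depend on $X$.

\underline{Step 2.} The error terms. We call \emph{negligible} any sum $\sum_{j\leq4}\partial_X^jE_j$ with
\begin{equation}\label{negl}
|E_j|\leq C\big(\delta+|V|_\Sigma\big)\big(\cS+|\mu|\big).
\end{equation}
By~\eqref{Afacts} and~\eqref{defB},
\begin{equation}\label{BA}
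B=A+O(\eps\cS)+\partial_XO(\eps\cS),\qquad P[V]=dA+O(\eps\cS),
\end{equation}
and also $B=O(|V|_\Sigma)+\partial_XO(|V|_\Sigma)$. Hence, up to negligible terms, the left-hand side of~\eqref{scaledB} is $\partial_\tau B-\partial_XB+\partial_X^3B$. By~\eqref{prof1}, the last two terms in~\eqref{scaledB} may be replaced by $\mu_1Q'-\mu_2\Lambda Q$.

Since $\eps^{-1}|V_2|_\Sigma\leq\cS$, the contribution of $V\otimes V$ is negligible. For the same reason, and by~\eqref{prof1}, we may replace $\tW_\rho$ by $Q\bfm-\eps Q'\varphi\,\er$ in the rest of $\widetilde{\mathsf T}$. For this remaining tensor, we insert $V=A\bfm+V^\perp$ and we find
\[
\eps N_2=O(\eps\cS),\qquad N_1=\alpha_1QA+O(\eps\cS),
\]
with a constant $\alpha_1$ depending only on $\Omega$. Moreover, $\eps^{-1}V_2=-\varphi\,\partial_XA-\partial_X(\psi[V]-A\varphi)$, so~\eqref{Afacts} gives
\[
\frac1\eps N_0=\frac12\sum_{j\in\{1,3\}}\int_\Sigma k_j\Big(Qm_j\frac{V_2}\eps-Q'\varphi V_j\Big)=\alpha_0\,\partial_X(QA)+O(\eps\cS)+\partial_XO(\eps\cS),
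\]
where $\alpha_0=-\frac12\int_\Sigma(k_1m_1+k_3m_3)\varphi$. Thus the stress term in~\eqref{scaledB} equals $-\alpha\,\partial_X(QB)$ up to negligible terms, with $\alpha=\lambda(\alpha_1-\alpha_0)/\beta$.

To identify $\alpha$, note that $v=W_\eps$ is a stationary solution of~\eqref{exactB} with $a'=c_\eps$, $F=0$ and $\mathsf T=\frac12(W_\eps\otimes v+v\otimes W_\eps)$. We apply the same computation and we let $\eps\to0$, using~\eqref{prof1}. This gives $-Q'+Q'''=-\frac\alpha2(Q^2)'$, so that $\alpha=2$. We have obtained~\eqref{eqB} with~\eqref{negl}.

\underline{Step 3.} The modulation parameters. Since $\|V\|_{L^2}\leq\delta$, the bound~\eqref{negl} implies
\[
\|E_j\|_{L^1(k,k+1)}\leq C\delta\big(\sqrt{D_k}+|\mu|\big).
\]
We test~\eqref{eqB} against $Q$ and $Q'$, and we use~\eqref{ortho}. As $\int QQ'=\int Q'\Lambda Q=0$ and $\int Q\Lambda Q\neq0$, we obtain
\[
|\mu|\leq C\ell+C\delta\sum_{k\in\mathbb Z}e^{-|k|}\big(\sqrt{D_k}+|\mu|\big)\leq C\sqrt{D_0}+C\delta|\mu| .
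\]
For $\delta$ small, this gives $|\mu|\leq C\sqrt{D_0}$, and the bound on $E_j$ follows.
\end{proof}

\section{Monotonicity properties of~\eqref{E}}

The energy flux contains the pressure, which is nonlocal. We first show that its linear part cannot carry energy faster than $c_0$, up to an error that is quadratic in the inverse width of the weight. We write $\|\cdot\|$ for the $L^2(\mathcal O)$ norm and $\|v\|_*^2=\int|v|_*^2$.

\begin{lem}\label{lem:flux}
Let $h$ be a positive multiple of $\sech(b(x-x_0))$, with $b>0$ small. For $v\in\mathcal H\cap H^1$, let $q$ be the solution of $\Delta q=h^2v_1$, $\partial_rq|_{r=1}=0$, given by Lemma~\ref{lem:ell}. Then
\[
-\int_{\mathcal O}2\Omega v_3\,\partial_rq\leq\Big(\frac{c_0}2+C_1b^2\Big)\|hv\|_*^2-\kappa\|hv^\perp\|^2,
\]
where $C_1$ depends only on $\Omega$.
\end{lem}

\begin{proof}
Set $y=h^{-1}\partial_rq$. This function vanishes on the wall, and $y\,\er\in H^1$ by Lemma~\ref{lem:ell}. We multiply the equation $\ds(hy)+\partial_x^2q=h^2v_1$ by $\ds(y/h)$ and we integrate by parts. Since $\partial_x(hy)\,\partial_x(y/h)=(\partial_xy)^2-(h'/h)^2y^2$, we obtain
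\[
\|\ds y\|^2+\|\partial_xy\|^2-\Big\|\frac{h'}hy\Big\|^2=\int hv_1\,\ds y .
\]
We have $|h'|\leq bh$ and $\|y\|\leq C\|\ds y\|$. For $b$ small, we deduce that $\|\ds y\|\leq2\|hv_1\|$, and then
\begin{equation}\label{flux1}
\|\ds y\|^2+\|hv_1-\ds y\|^2\leq(1+Cb^2)\|hv_1\|^2 .
\end{equation}

Next, we complete the square on each section:
\[
\frac{c_0}2\int_\Sigma\Big((\ds y)^2+\frac\Omega Z(hv_3)^2\Big)+\int_\Sigma2\Omega\,hv_3\,y
=\frac{c_0}2\int_\Sigma\frac\Omega Z\Big(hv_3+\frac{2Z}{c_0}y\Big)^2+\frac{c_0}2\int_\Sigma\Big((\ds y)^2-\frac{\Ra}{c_0^2}y^2\Big).
\]
Let $\xi(x)=\int_\Sigma m_1\ds y$. Because the principal eigenvalue is simple, the last integral is at least $\kappa|\ds(y-\xi\varphi)|_\Sigma^2$. By the Poincar\'e inequality, the right-hand side is then at least
\[
\kappa\big(|\ds y-\xi m_1|_\Sigma^2+|hv_3-\xi m_3|_\Sigma^2\big).
\]
We integrate in $x$, we use~\eqref{flux1}, and we add $\frac{c_0}2\|hv_2\|^2$. This yields
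\[
\Big(\frac{c_0}2+Cb^2\Big)\|hv\|_*^2+\int2\Omega v_3\,\partial_rq\geq\kappa\|hv-\xi\bfm\|^2 .
\]
We conclude by noting that $hv^\perp=(hv-\xi\bfm)^\perp$, so that $\|hv^\perp\|\leq C\|hv-\xi\bfm\|$.
\end{proof}

We now fix $\nu\in(0,\frac1{32}]$ such that
\begin{equation}\label{nu}
C_1\nu^2\leq\beta/16 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:mono}]
\underline{Step 1.} The local energy identity. Let $\mathsf D_t=\partial_t-a'\partial_x+(v+W)\cdot\nabla$ and $k=rv_3$. From~\eqref{eqv}, we have
\begin{align*}
\mathsf D_t\tfrac12|v|^2&=-v\cdot\nabla\pi+2(\Omega-Z)v_2v_3-v\cdot(v\cdot\nabla W)+v\cdot F,\\
\mathsf D_tk&=-2rZv_2-v\cdot\nabla(rW_3)+rF_3,\qquad\mathsf D_ts=2r(v_2+W_2).
\end{align*}
Since $\partial_s\Theta-Z\partial_k\Theta=-\Omega'k$, the terms of $\mathsf D_t\Theta$ that contain neither $W$ nor $F$ add up to $-2s\Omega'v_2v_3=2(\Omega-Z)v_2v_3$. Therefore
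\begin{equation}\label{local}
\mathsf D_t\en(v)+v\cdot\nabla\pi=\Gamma,
\end{equation}
where
\[
\Gamma=-v\cdot(v\cdot\nabla W)+v\cdot F+\partial_k\Theta\,\big(v\cdot\nabla(rW_3)-rF_3\big)-2rW_2\,\partial_s\Theta .
\]
For $W=F=0$, this identity gives the conservation of $E$.

We have $|\partial_k\Theta|\leq C|v|$, $|\partial_s\Theta|\leq C|v|^2$ and
\[
v\cdot\nabla W=v_1\partial_xW+v_2\partial_rW+\frac{v_3}r(W_2\et-W_3\er).
\]
By~\eqref{prof2}, every term of $\Gamma$ whose coefficient is only $O(\eps^2)$ contains the factor $v_2$. Thus
\[
|\Gamma|\leq Ce^{-|X|/4}\big(\eps^3|v|+\eps^2|v_2|+\eps^5|\mu|\big)|v| .
\]
Set $\vartheta_R=\min(1,e^{-2\nu R})$, so that $\chi_R\leq\vartheta_Re^{2\nu|X|}$. Using $|\mu|\leq C\sqrt{D_0}$, we obtain
\begin{equation}\label{source}
\eps^{-6}\int_{\mathcal O}\chi_R|\Gamma|\leq C\int_\R\chi_Re^{-|X|/4}|V|_\Sigma(\cS+|\mu|)\,dX\leq C\vartheta_R\,\ell\sqrt{D_0}.
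\end{equation}
The same bound holds with $\chi_R$ and $\vartheta_R$ replaced by $1$. Integrating~\eqref{local} over $\mathcal O$ then gives $|dJ/d\tau|\leq CD_0$.

\underline{Step 2.} The pressure. Let $\chi=\chi_{R(\tau)}(\eps x)$ and $\varpi=\sech(\nu(X-R))$, and define $h>0$ by $h^2=\partial_x\chi=\frac12\nu\eps\varpi^2$. Let $q$ be as in Lemma~\ref{lem:flux}, with $b=\nu\eps$. Then $\chi v-\nabla q\in\mathcal H$, and gradients in $L^2$ are orthogonal to $\mathcal H$. Since $\partial_tv$, $\partial_xv$ and $F$ belong to $\mathcal H$, equation~\eqref{eqv} gives
\[
\int\chi v\cdot\nabla\pi=\int\nabla q\cdot\nabla\pi=\int2\Omega v_3\,\partial_rq+\int\mathsf T:\nabla^2q .
\]
Hence, by~\eqref{local},
\begin{equation}\label{balance}
\frac d{dt}\int\chi\en(v)=\int h^2\big(v_1+W_1-\sigma\big)\en(v)-\int2\Omega v_3\,\partial_rq-\int\mathsf T:\nabla^2q+\int\chi\Gamma .
\end{equation}
Here $\sigma$ is the speed of the weight in the original frame,
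\[
\sigma=a'+\beta\eps^2R'=c_0+\beta\eps^2\big(1+R'+O(\delta)\big)+\beta\eps^2\mu_1,
\]
and $1+R'+O(\delta)\geq\frac14$. Lemma~\ref{lem:ell}, applied with the weights $h^{-4/3}$ and $h^{-1}$, gives
\[
\Big|\int\mathsf T:\nabla^2q\Big|\leq C\int h^2|v|^3+C\big\||W|hv\big\|\,\|hv\| .
\]
We insert this bound into~\eqref{balance}, and we use~\eqref{equad}, Lemma~\ref{lem:flux} and~\eqref{nu}. We get
\begin{multline}\label{balance2}
\frac d{dt}\int\chi\en(v)+\frac{\beta\eps^2}{16}\|hv\|_*^2+\kappa\|hv^\perp\|^2\\
\leq C\int h^2|v|^3+C\eps^2|\mu_1|\|hv\|^2+C\big\||W|hv\big\|\,\|hv\|+\int\chi|\Gamma| .
\end{multline}

\underline{Step 3.} Conclusion. We divide~\eqref{balance2} by $\lambda^2\beta\eps^6$. The left-hand side is then at least $dJ_R/d\tau+\kappa D_R$. For the cubic term, we note that $\|v^\perp\|_{L^\infty}\leq C\|v\|_{L^\infty}\leq C\delta$, so that
\[
|v|^3\leq C\eps^6|A|^3+C\delta\eps^4|V^\perp|^2 .
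\]
By~\eqref{AH1} and the one-dimensional Sobolev embedding,
\[
\eps^{-6}\int h^2|v|^3\leq C\|A\|_{L^2}\|\varpi A\|_{H^1}^2+C\delta D_R\leq C\delta D_R .
\]
Next, since $|\mu_1|\leq C\sqrt{D_0}$ and $\|V\|_{L^2}\leq\delta$,
\[
\eps^{-4}|\mu_1|\|hv\|^2\leq C\delta\sqrt{D_0D_R}\leq C\delta(D_0+D_R).
\]
Finally, $\varpi^2\leq4\chi_R$, so that
\[
\eps^{-6}\big\||W|hv\big\|\,\|hv\|\leq C\sqrt{\vartheta_R}\,\ell\sqrt{D_R}.
\]
We apply Young's inequality to the last bound, and we recall~\eqref{source} and $\ell\leq\sqrt{D_0}$. For $\delta$ small, the terms in $D_R$ are absorbed by the left-hand side, and~\eqref{mono} follows.
\end{proof}

\section{Proof of the local decay}

For $\alpha>0$, let $H^m_\alpha=\{f:e^{\alpha X}f\in H^m(\R)\}$. We rely on the following result.

\begin{thm}[\cite{PeWe}]\label{thm:PW}
Let $0<\alpha<1/\sqrt3$. The operator $\cL$ generates a strongly continuous semigroup on $H^0_\alpha$. The point $0$ is an isolated eigenvalue, with generalized eigenspace $\mathrm{Span}(Q',\Lambda Q)$. If $\mathsf P$ is the associated spectral projection, there exist $K,\omega>0$ such that $\|e^{\tau\cL}(1-\mathsf P)\|\leq Ke^{-\omega\tau}$ for $\tau\geq0$.
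\end{thm}

In particular, $1$ belongs to the resolvent set of $\cL$. By elliptic regularity, $(1-\cL)^2$ is an isomorphism from $H^0_\alpha$ onto $H^{-6}_\alpha$. It commutes with $\cL$, so Theorem~\ref{thm:PW} also holds in $H^{-6}_\alpha$. We set $\mathcal Y=H^{-6}_{\nu/2}$.

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
All time integrals are taken over $[0,\tau_*]$. We write $I=\int D_0$, which is finite, and $I_0=\|V(0)\|_{L^2}^2$.

\underline{Step 1.} Consequences of the monotonicity. Integrating~\eqref{mono} with $R$ constant gives
\begin{equation}\label{DR}
\int D_R\leq CI_0+C\big(\min(1,e^{-2\nu R})+\delta\big)I\qquad\text{for any }R\in\R .
\end{equation}
For $R=0$, we use Young's inequality in~\eqref{mono} instead, and we get for $\delta$ small
\begin{equation}\label{D0}
I\leq C_2I_0+C_2\int\ell^2 ,
\end{equation}
where $C_2$ depends only on $\Omega$.

\underline{Step 2.} The amplitude in a weak norm. Let $R\geq1$ be an integer. Let $\zeta(X)=\zeta_0(X-R)$, where $\zeta_0$ is smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,+\infty)$. By~\eqref{eqB}, the function $z=\zeta B$ solves
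\[
\partial_\tau z=\cL z+\mu_1Q'-\mu_2\Lambda Q+\mathcal F,
\]
with
\[
\mathcal F=\zeta\sum_{j}\partial_X^jE_j+[\zeta,\cL]B+(\zeta-1)(\mu_1Q'-\mu_2\Lambda Q).
\]
The commutator is supported in $[R,R+1]$, and $L^1\subset H^{-1}$. Proposition~\ref{prop:kdv} and~\eqref{BA} thus give
\[
\|\mathcal F\|_{\mathcal Y}\leq C\delta\sum_{k\leq R}e^{\nu k/2}\sqrt{D_k+D_0}+Ce^{\nu R/2}\sqrt{D_R}+Ce^{-R/2}\sqrt{D_0}.
\]
By Minkowski's inequality and~\eqref{DR},
\begin{equation}\label{Fbound}
\int\|\mathcal F\|_{\mathcal Y}^2\leq Ce^{\nu R}I_0+C\big(e^{-\nu R}+\delta e^{\nu R}\big)I .
\end{equation}
The factor $e^{-\nu R}$ appears because the gain $e^{-2\nu R}$ in~\eqref{DR} exceeds the cost $e^{\nu R}$ of the weight.

The projection $1-\mathsf P$ removes $Q'$ and $\Lambda Q$, and $\|z(0)\|^2_{\mathcal Y}\leq Ce^{\nu R}I_0$. By Duhamel's formula and Theorem~\ref{thm:PW}, $\int\|(1-\mathsf P)z\|_{\mathcal Y}^2$ is bounded by the right-hand side of~\eqref{Fbound}.

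The linear forms $\langle\cdot,Q\rangle$ and $\langle\cdot,Q'\rangle$ are continuous on $\mathcal Y$, and they are independent on the range of $\mathsf P$. By~\eqref{ortho}, their values at $z$ equal their values at $(\zeta-1)B$, which are $O(e^{-R/2}\ell)$. Hence $\|\mathsf Pz\|_{\mathcal Y}\leq C\|(1-\mathsf P)z\|_{\mathcal Y}+Ce^{-R/2}\ell$, and
\begin{equation}\label{zbound}
\int\|z\|_{\mathcal Y}^2\leq Ce^{\nu R}I_0+C\big(e^{-\nu R}+\delta e^{\nu R}\big)I .
\end{equation}

\underline{Step 3.} Conclusion. Let $\theta>0$. Since $2\nu\leq\frac1{16}$, there exists $L=L(\theta)$ such that the region $|X|\geq L$ contributes at most $\theta D_0$ to $\ell^2$. On $\mathcal I=(-L,L)$, we have
\[
\int_{\mathcal I}|V|_\Sigma^2\leq C\|A\|^2_{L^2(\mathcal I)}+C_\theta\eps^2D_0 .
\]
By~\eqref{AH1}, $\|A\|^2_{H^1(\mathcal I)}\leq C_\theta D_0$. The embedding of $H^1(\mathcal I)$ into $L^2(\mathcal I)$ is compact, so Ehrling's inequality gives
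\[
\|A\|_{L^2(\mathcal I)}^2\leq\theta D_0+C_\theta\|A\|^2_{H^{-6}(\mathcal I)} .
\]
For $R\geq L$, we have $z=B$ on $\mathcal I$, and $\|A-z\|^2_{H^{-6}(\mathcal I)}\leq C_\theta\eps^2D_0$ by~\eqref{BA}. Altogether,
\[
\ell^2\leq(C\theta+C_\theta\delta^2)D_0+C_\theta\|z\|_{\mathcal Y}^2,
\]
where $C_\theta$ does not depend on $R$. In view of~\eqref{zbound},
\[
\int\ell^2\leq C_\theta e^{\nu R}I_0+\Big(C\theta+C_\theta\big(e^{-\nu R}+\delta e^{\nu R}\big)\Big)I .
\]
We choose first $\theta$ small, then $R$ large, and finally $\delta$ small, so that the coefficient of $I$ is at most $1/(2C_2)$. Inequality~\eqref{D0} then gives $I\leq CI_0$.
\end{proof}

\appendix

\section{Weighted estimates for the pressure}

\begin{lem}\label{lem:ell}
There exists $b_0>0$ with the following property. Let $f\in L^2(\mathcal O)$ have zero mean on each section, and let $q\in H^2(\mathcal O)$ be the solution of $\Delta q=f$, $\partial_rq|_{r=1}=0$, with zero mean on each section. For $p\in\{2,3\}$ and any weight $\omega(x)>0$ with $|\omega'|\leq b_0\omega$,
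\[
\|\omega\nabla q\|_{L^p}+\|\omega\nabla^2q\|_{L^p}\leq C\|\omega f\|_{L^p}.
\]
\end{lem}

\begin{proof}
The Poincar\'e inequality on $\Sigma$ gives the existence and uniqueness of $q$. Let $\mathcal O_k=(k,k+1)\times\Sigma$, and let $q_k$ be the solution associated with $f\mathbf 1_{\mathcal O_k}$. We multiply its equation by $\min(e^{4b_0|x-k|},N)\,q_k$, we use the Poincar\'e inequality again, and we let $N\to+\infty$. For $b_0$ small, this gives
\[
\|e^{2b_0|x-k|}q_k\|_{H^1}\leq C\|f\|_{L^2(\mathcal O_k)} .
\]
The local $W^{2,p}$ estimates for the Neumann problem then yield
\[
\|q_k\|_{W^{2,p}(\mathcal O_j)}\leq Ce^{-2b_0|j-k|}\|f\|_{L^p(\mathcal O_k)} .
\]
Since $\omega(j)\leq e^{b_0|j-k|}\omega(k)$, we conclude by summing over $k$ with Young's inequality for sequences.
\end{proof}

\section{The near-critical regime $c\to c_0$}\label{app:waves}

We prove Theorem~\ref{thm:exist} by a standard long-wave reduction (compare~\cite{FrPe1}). We extend $\Omega$ smoothly to $\R$, and we consider Long's equation~\cite{Lon}
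\begin{equation}\label{TW}\tag{$TW_c$}
(\mathcal A-\partial_x^2)\psi=c^{-2}\,\Ra(S)\,\psi,\qquad S=r^2-\frac{2r\psi}c,\qquad\psi|_{r=1}=0 .
\end{equation}
Given a solution, we set
\begin{equation}\label{Wpsi}
W_1=\ds\psi,\qquad W_2=-\partial_x\psi,\qquad W_3=\frac{K_0(S)-K_0(r^2)}r .
\end{equation}
The operator $\mathsf D=(W_1-c)\partial_x+W_2\partial_r$ annihilates $S$, hence also the circulation $K=K_0(S)$. By~\eqref{TW}, the azimuthal vorticity satisfies $\omega_\theta/r=\Ra(S)(1-S/r^2)/(2c)$. Therefore
\[
\mathsf D\Big(\frac{\omega_\theta}r\Big)=\frac{S\,\Ra(S)\,W_2}{c\,r^3}=\frac{\partial_x(K^2)}{r^4}.
\]
These are the two equations for an axisymmetric travelling wave of~\eqref{E} with speed $c$.

\underline{Step 1.} Construction. Let $\mathcal V$ be the space of functions of $r$ such that $f',f/r\in L^2(\Sigma)$ and $f(1)=0$. It is the form domain of $\mathcal A$. It embeds into $L^\infty$ and it is an algebra. Let $Y$ be the algebra of even functions of $X$ such that $\cosh(X/2)f\in H^5(\R,\mathcal V)$. For $c=c_\eps$ and $\psi=\lambda\eps^2f(\eps x,r)$, equation~\eqref{TW} becomes
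\begin{equation}\label{TWscaled}
(\mathcal B-\eps^2\partial_X^2)f=\eps^2\mathcal G(\eps^2,f),\qquad\mathcal B=\mathcal A-c_0^{-2}\Ra ,
\end{equation}
where $\mathcal G$ is a smooth map with values in $Y$, and
\[
\mathcal G(0,f)=-dc_0^{-2}\Ra f-2\lambda c_0^{-3}r\Ra'f^2 .
\]

Let $\Pi$ be the projection onto $\varphi^\perp$ in $L^2(\Sigma)$, and set $T_\eps=(\mathcal B-\eps^2\partial_X^2)^{-1}\Pi$. The operator $\mathcal B$ is coercive on $\varphi^\perp$. After conjugation by $e^{\pm X/2}$, $T_\eps$ has the symbol $(\mathcal B+\eps^2(\xi\pm i/2)^2)^{-1}\Pi$. Hence $T_\eps$ and $\eps\partial_\eps T_\eps=2\eps^2\partial_X^2T_\eps^2$ are bounded on $Y$, uniformly for $\eps$ small. Writing $f=q(X)\varphi+f^\perp$ with $f^\perp=\Pi f$, we see that~\eqref{TWscaled} is equivalent to
\[
q=(1-\partial_X^2)^{-1}\Big(q+\frac1d\int_\Sigma\mathcal G(\eps^2,f)\varphi\Big),\qquad f^\perp=\eps^2T_\eps\mathcal G(\eps^2,f).
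\]
Since $\int_\Sigma\mathcal G(0,q\varphi)\varphi=d(q^2-q)$, the pair $(Q,0)$ solves this system for $\eps=0$. The linearization at this point is triangular, with diagonal entries $1-(1-\partial_X^2)^{-1}2Q$ and $1$. The first entry is a compact perturbation of the identity. It is injective on even functions, because the kernel of $-\partial_X^2+1-2Q$ is spanned by $Q'$. The implicit function theorem provides a solution $f_\eps$, of class $C^1$ in $\eps>0$, such that
\[
\|f_\eps-Q\varphi\|_Y+\|\eps\partial_\eps f_\eps\|_Y\leq C\eps^2 .
\]

\underline{Step 2.} Pointwise bounds. Let $g$ denote either $f_\eps-Q\varphi$ or $\eps\partial_\eps f_\eps$. By~\eqref{TWscaled}, $\cosh(X/2)\mathcal Ag$ is $O(\eps^2)$ in $H^3(\R,\mathcal V)$. The function $\ds g$ has zero mean on $\Sigma$, and $\partial_r\ds g=-\mathcal Ag$. Integrating in $r$, we obtain for $0\leq j\leq2$
\[
|\partial_X^j\partial_r\ds g|+|\partial_X^j\ds g|+|\partial_X^j\partial_rg|+\frac{|\partial_X^jg|}r\leq C\eps^2e^{-|X|/2}.
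\]
The stream function of $\tW_\rho$ is $\rho^2f_{\eps\rho}(\rho X,r)$. Moreover, \eqref{Wpsi} gives
\[
W_3=-\frac{2\psi}c\int_0^1Z\Big(r^2-\frac{2\theta r\psi}c\Big)d\theta .
\]
The expansion of $W_\eps$ and the bounds~\eqref{prof1}--\eqref{prof2} follow by differentiation.

Finally, $\phi=\psi/r$ is a bounded weak solution of
\[
-\Delta\phi=c^{-2}\Ra\big(r^2(1-2\phi/c)\big)\phi
\]
in the product of $\R$ with the unit ball of $\R^4$, with a Dirichlet condition. By elliptic regularity, $\phi$ is smooth and its derivatives decay exponentially. The same is then true of $W_\eps$. This ends the proof of Theorem~\ref{thm:exist}.\qed

\end{document}
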